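\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\mus}{\mu_{\mathrm{sing}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\title[Exceptional Sets and Singular Parts]{Exceptional Sets and Singular Parts in Simon's OPUC Dimension Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure on the unit circle whose Verblunsky coefficients obey $\sum n^\gamma|\alpha_n|^2<\infty$ for some $\gamma\in(0,1)$. We prove that the Szeg\H{o} matrices are bounded outside a set of $(1-\gamma)$-capacity zero, and that every Borel set of capacity zero is contained in such an exceptional set. We also determine all possible singular parts of $\mu$, up to equivalence of measures. They are supported by sets of packing dimension at most $1-\gamma$, and their Hausdorff size is governed by an exact integral test. This sharpens both assertions of the theorem of Damanik, Guo and Ong that settled Simon's Hausdorff dimension conjecture.
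\end{abstract}

\maketitle

\section{Introduction}

This paper studies how weighted square summability of the Verblunsky coefficients constrains orthogonal polynomials on the unit circle (OPUC) and their measure of orthogonality. General references are Simon's books \cite{S04,S05}. Simon conjectured a bound on the Hausdorff dimension of the set where the transfer matrices are unbounded \cite[Conjecture~10.12.10]{S05}, and Damanik, Guo and Ong proved it \cite{DGO}. Our aim is to replace this bound, and its consequence for the singular part, by necessary and sufficient conditions.

We first fix the setting. Let $m$ be normalized Lebesgue measure on $\partial\D$. Lengths $|I|$ of arcs and distances on $\partial\D$ are normalized in the same way. Let $d\mu=w\,dm+d\mus$ be a probability measure with infinite support. We denote its monic and orthonormal polynomials by $\Phi_n$ and $\varphi_n$, and its \emph{Verblunsky coefficients} by $\alpha_n\in\D$. With $\rho_n=(1-|\alpha_n|^2)^{1/2}$, the \emph{Szeg\H{o} matrices} are
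\[
T_n(z)=A_{n-1}(z)\cdots A_0(z),\qquad
A_k(z)=\frac1{\rho_k}\begin{pmatrix} z&-\overline{\alpha}_k\\ -\alpha_kz&1\end{pmatrix}.
\]
They map $(1,1)^\top$ to $(\varphi_n(z),\varphi_n^*(z))^\top$, where $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$. Our hypothesis is
\begin{equation}\label{e.decay}
\sum_{n=0}^\infty n^\gamma|\alpha_n|^2<\infty .
\end{equation}
The theorem of \cite{DGO} states that, if \eqref{e.decay} holds with $\gamma\in(0,1)$, then $\sup_n\|T_n(z)\|<\infty$ off a set of Hausdorff dimension at most $1-\gamma$. Hence $\mus$ is supported by a set of dimension at most $1-\gamma$.

A Borel set has \emph{$(1-\gamma)$-capacity zero} if it is null for every measure $\nu$ of finite energy, that is, with
\[
\iint|z-\zeta|^{\gamma-1}\,d\nu(z)\,d\nu(\zeta)<\infty .
\]
For $\gamma=1$ the kernel is replaced by $\log(2/|z-\zeta|)$.

\begin{theorem}\label{t.cap}
Let $\gamma\in(0,1]$.
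\begin{itemize}
\item[{\rm(a)}] If \eqref{e.decay} holds, then $\diag(z^{-n},1)\,T_n(z)$ converges as $n\to\infty$ for all $z\in\partial\D$ outside a Borel set of $(1-\gamma)$-capacity zero. In particular, $\sup_n\|T_n(z)\|<\infty$ outside this set.
\item[{\rm(b)}] For every Borel set $E\subset\partial\D$ of $(1-\gamma)$-capacity zero, there is a measure $\mu$ obeying \eqref{e.decay} such that $\sup_n\|T_n(z)\|=\infty$ for all $z\in E$.
\end{itemize}
\end{theorem}

The singular part obeys a stronger constraint. For a finite measure $\sigma$, let $M_N(\sigma)$ be its $N\times N$ Toeplitz matrix. This is the matrix of the form $\int|P|^2d\sigma$ on the space $\cP_N$ of polynomials of degree less than $N$, in the basis of monomials. Put
\[
\Delta_N(\sigma)=\log\det\bigl(1+M_N(\sigma)\bigr),\qquad
Q(\sigma)=\sum_{N=1,2,4,8,\dots}N^{\gamma-1}\Delta_N(N^{-\gamma}\sigma).
\]
Two measures are \emph{equivalent} if they have the same null sets.

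\begin{theorem}\label{t.sing}
Let $\gamma\in(0,1)$.
\begin{itemize}
\item[{\rm(a)}] If \eqref{e.decay} holds, then $Q(\mus)<\infty$.
\item[{\rm(b)}] If $Q(\sigma)<\infty$, then there is a measure $\mu$ obeying \eqref{e.decay} such that $\mus$ is equivalent to $\sigma$.
\end{itemize}
\end{theorem}

This criterion has geometric consequences. Let $\cD$ be the family of half-open dyadic arcs, let $\cD(E)$ consist of those that meet $E$, and let $I_j(z)$ be the dyadic arc of length $2^{-j}$ containing $z$. For a measure $\sigma$, set
\[
a_j(z)=\frac{|I_j(z)|^{1-\gamma}}{\sigma(I_j(z))},\qquad
\Sigma_p(\sigma,z)=\sum_{j=0}^\infty a_j(z)\log^p\Bigl(e+\frac1{a_j(z)}\Bigr).
\]
We also consider the Hausdorff measures $\cH^h$ with nondecreasing gauge functions
\begin{equation}\label{e.gauge}
h(r)=r^{1-\gamma}g(r),\quad g:(0,1]\to[e,\infty)\text{ nonincreasing},\quad \lim_{r\to0}\frac{g(r/2)}{g(r)}=1 .
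\end{equation}

\begin{theorem}\label{t.geom}
Let $\gamma\in(0,1)$.
\begin{itemize}
\item[{\rm(a)}] If \eqref{e.decay} holds, then $\Sigma_1(\mus,z)<\infty$ for $\mus$-almost every $z$, and $\mus$ is supported by a countable union of compact sets $E$ with
\begin{equation}\label{e.BC}
\sum_{I\in\cD(E)}|I|^{1-\gamma}<\infty .
\end{equation}
In particular, it is supported by a set of zero $(1-\gamma)$-dimensional packing measure.
\item[{\rm(b)}] If $\Sigma_{1+\gamma}(\sigma,z)<\infty$ for $\sigma$-almost every $z$, then $\sigma$ is equivalent to the singular part of a measure obeying \eqref{e.decay}.
\item[{\rm(c)}] Let $h$ be as in \eqref{e.gauge}. The singular part of every measure obeying \eqref{e.decay} is supported by an $\cH^h$-null set if and only if
\begin{equation}\label{e.test}
\int_0^1\frac{(\log g(r))^{1+\gamma}}{g(r)}\,\frac{dr}{r}=\infty .
\end{equation}
\end{itemize}
\end{theorem}

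\begin{remark}
(a) By Frostman's lemma, a Borel set of $(1-\gamma)$-capacity zero has dimension at most $1-\gamma$, and it is even null for the gauges $r^{1-\gamma}(\log\frac1r)^{-1-\varepsilon}$, $\varepsilon>0$. A set of dimension $1-\gamma$ can have positive capacity. So Theorem~\ref{t.cap}(a) is strictly stronger than the theorem of \cite{DGO}. It is the nonlinear counterpart of the theorems of Beurling \cite{B} and Salem--Zygmund \cite{SZ} on Fourier series. At $\gamma=0$ convergence can fail at every point, as Denisov \cite{De} has shown.

(b) The dimension bound for Schr\"odinger operators is due to Remling \cite{R} and Christ--Kiselev \cite{CK}. Denisov and Kupin \cite{DK} showed that the exponent $1-\gamma$ is optimal; see \cite[Section~2.12]{S04} for OPUC. A simpler proof of a weak form of Simon's conjecture is in \cite{DFGO}. Capacity estimates of Salem--Zygmund type were applied to coefficients with Coulomb-type decay by Damanik \cite{Da}.

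(c) Under \eqref{e.decay}, $\mu$ is equivalent to $m+\mus$. Theorem~\ref{t.sing} therefore lists all unitary equivalence classes of CMV matrices obeying \eqref{e.decay}. At the endpoints, Szeg\H{o}'s theorem allows every singular part when $\gamma=0$, and the Golinskii--Ibragimov theorem \cite[Theorem~6.1.2]{S04} allows none when $\gamma=1$.

(d) As an example of Theorem~\ref{t.geom}(c), take
\[
h(r)=r^{1-\gamma}\,\log\tfrac1r\,\bigl(\log\log\tfrac1r\bigr)^{\beta}
\]
for small $r$. Then $\mus$ is always supported by an $\cH^h$-null set if and only if $\beta\le2+\gamma$. The packing bound cannot be obtained from boundedness of the $T_n$. Indeed, by Theorem~\ref{t.cap}(b) they may be unbounded on a dense $G_\delta$, and such a set has packing dimension one.

(e) Theorem~\ref{t.cap} identifies the subsets of exceptional sets; we do not decide which $G_\delta$ sets are exactly equal to one. The density conditions in Theorem~\ref{t.geom}(a),(b) differ by a power of a logarithm, and the exact criterion is that of Theorem~\ref{t.sing}. The exponent $1+\gamma$ in Theorem~\ref{t.geom}(b) cannot be lowered; see Remark~\ref{r.sharp}.

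(f) Several ideas below are borrowed. Lemma~\ref{l.block} adapts the duality argument of \cite{SZ}. Lemma~\ref{l.iterate} is a dyadic form of the Young--Lyons principle that $p$-variation with $p<2$ controls ordered products; compare \cite{L,OSTTW} and the multilinear expansions of \cite{CK}. Bounding $\|\Phi_n\|$ by approximating the inverse Szeg\H{o} function is classical in prediction theory \cite{I}. Sets obeying \eqref{e.BC} are the $(1-\gamma)$-Beurling--Carleson sets. Their role in the work of Ivrii and Nicolau on inner functions \cite{IN}, and the entropy function of Bessonov and Denisov \cite{BD}, guided the formulation of Theorem~\ref{t.geom}.
\end{remark}

Section~\ref{sec.2} collects the classical facts we need. Section~\ref{sec.3} estimates the Szeg\H{o} matrices on dyadic blocks, and Section~\ref{sec.4} estimates $\Delta_N$. Section~\ref{sec.5} constructs the weights into which a given singular measure can be embedded. The three theorems are deduced in Section~\ref{sec.6}.

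\section{Capacities and Toeplitz Determinants}\label{sec.2}

All measures are finite positive Borel measures on $\partial\D$, and $\hat\nu(k)=\int z^{-k}d\nu$. A function $f\ge0$ is identified with the measure $f\,dm$. The letter $N$ always denotes a power of $2$. Constants implicit in $\lesssim$ and $\sim$ may depend on $\gamma$ and on fixed sets, measures and gauges, but not on indices or arcs. The Fej\'er kernel
\[
F_K(z)=\sum_{|k|<K}\Bigl(1-\frac{|k|}K\Bigr)z^k=\frac1K\bigl|1+z+\dots+z^{K-1}\bigr|^2
\]
obeys $F_K(z)\lesssim K(1+K\dist(z,1))^{-2}$, and $F_K(z)\gtrsim K$ if $\dist(z,1)\le\frac1{2K}$.

We use two facts from potential theory; see \cite[Chapter~III]{KS} and \cite[Sections~2.3 and~2.5]{AH}.
\begin{itemize}
\item[(P1)] A measure $\nu$ has finite energy if and only if
\[
\sum_k(1+|k|)^{-\gamma}|\hat\nu(k)|^2<\infty .
\]
\item[(P2)] If a Borel set $E$ has $(1-\gamma)$-capacity zero, then there is a lower semicontinuous $u:\partial\D\to[0,\infty]$ with $u\in L^2(m)$, $\sum_k|k|^\gamma|\hat u(k)|^2<\infty$, and $u=\infty$ on $E$.
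\end{itemize}
In (P2), $u$ is the convolution of $|1-z|^{\gamma/2-1}$ with a nonnegative $L^2$ function.

The following OPUC facts are in \cite[Sections~1.5, 1.7, 2.3 and~6.1]{S04}. The Verblunsky coefficients of an unnormalized measure are those of its normalization. Put $\ell_n=-\log\rho_n^2$. By Szeg\H{o}'s theorem, $\sum\ell_n<\infty$ if and only if $\log w\in L^1(m)$, and in that case
\begin{equation}\label{e.tau}
\tau_n:=\sum_{k\ge n}\ell_k=\log\|\Phi_n\|_\mu^2-\int\log w\,dm .
\end{equation}
Moreover, $\|\Phi_n\|^2_\mu$ is the minimum of $\int|P|^2d\mu$ over $P\in\cP_{n+1}$ with $P(0)=1$. Since $\det M_N(\mu)=\prod_{n<N}\|\Phi_n\|_\mu^2$, we get
\begin{equation}\label{e.Theta}
\Theta_N(\mu):=\log\det M_N(\mu)-N\int\log w\,dm=\sum_{n=0}^\infty\min(n+1,N)\,\ell_n\ge0 .
\end{equation}
For $\gamma\in(0,1)$ we have $\sum_NN^{\gamma-1}\min(n+1,N)\sim(n+1)^\gamma$. Hence
\begin{equation}\label{e.equiv}
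\eqref{e.decay}\iff\sum_NN^{\gamma-1}\Theta_N(\mu)<\infty .
\end{equation}

For real $u$, define the seminorm $[u]$ by
\begin{equation}\label{e.douglas}
[u]^2=\sum_{k\ge1}k|\hat u(k)|^2=\frac12\iint\frac{|u(z)-u(\zeta)|^2}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).
\end{equation}
If $u$ is Lipschitz, the strong Szeg\H{o} theorem for $e^udm$ states that
\begin{equation}\label{e.strong}
\sum_{n=0}^\infty(n+1)\ell_n=[u]^2,\qquad\text{and so}\qquad\Theta_N(e^u)\le[u]^2 .
\end{equation}
For positive functions $f_k$ with finite sum $f$,
\[
\Bigl|\log\frac{f(z)}{f(\zeta)}\Bigr|\le\sup_k\Bigl|\log\frac{f_k(z)}{f_k(\zeta)}\Bigr| .
\]
Thus \eqref{e.douglas} gives
\begin{equation}\label{e.logsum}
[\log f]^2\le\sum_k[\log f_k]^2 .
\end{equation}

Finally, for Hermitian matrices $A>0$ and $B\ge0$, let
\[
\cL(A,B)=\log\det(A+B)-\log\det A=\sum_i\log(1+\xi_i),
\]
where the $\xi_i$ are the min-max values of $\langle Bx,x\rangle/\langle Ax,x\rangle$. Then $\cL$ increases with $B$, decreases with $A$, and is concave in $B$. Also
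\begin{equation}\label{e.L}
\begin{gathered}
\cL\Bigl(A,\sum_kB_k\Bigr)\le\sum_k\cL(A,B_k),\qquad \cL(1,B)\le\tr B,\\
\cL(A,cB)\le c\,\cL(A,B)\quad\text{for }c\ge1 .
\end{gathered}
\end{equation}
The first inequality follows from $\cL(A,B+B')=\cL(A,B)+\cL(A+B,B')$ and monotonicity. Since $\Delta_N(\sigma)=\cL(1,M_N(\sigma))$, both $\Delta_N$ and $Q$ are monotone and countably subadditive in $\sigma$.

\section{Norm Estimates on Dyadic Blocks}\label{sec.3}

In this section $\gamma\in(0,1]$ and $\vartheta=2^{-\gamma/4}$. For $0\le l\le j$, let $\cJ_{j,l}$ be the partition of the integer interval $[2^j,2^{j+1})$ into intervals of length $2^l$. Put
\[
S_J(z)=\sum_{k\in J}\alpha_kz^k,\qquad
s_{j,l}=\Bigl(\sum_{J\in\cJ_{j,l}}|S_J|^2\Bigr)^{1/2},\qquad
G_j=\max_{0\le l\le j}\vartheta^{\,l-j}s_{j,l}.
\]

\begin{lemma}\label{l.block}
If \eqref{e.decay} holds and $\nu$ has finite energy, then $\sum_j\int G_j\,d\nu<\infty$.
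\end{lemma}

\begin{proof}
Put
\[
c_j^2=\sum_{2^j\le k<2^{j+1}}|\alpha_k|^2,\qquad e_l^2=\sum_{|k|<2^{l+1}}|\hat\nu(k)|^2 .
\]
The sequences $2^{j\gamma/2}c_j$ and $2^{-l\gamma/2}e_l$ are in $\ell^2$, by \eqref{e.decay} and (P1).

Fix $j$ and $l$, and let $K=2^{l+1}$. Choose Borel functions $g_J$, $J\in\cJ_{j,l}$, with $\sum_J|g_J|^2\le1$ and $s_{j,l}=\sum_Jg_JS_J$. By the Cauchy--Schwarz inequality,
\[
\int s_{j,l}\,d\nu\le c_j\Bigl(\sum_J\sum_{k\in J}\Bigl|\int z^kg_J\,d\nu\Bigr|^2\Bigr)^{1/2}.
\]
If $b$ is the first element of $J$, then
\begin{align*}
\sum_{k\in J}\Bigl|\int z^kg_J\,d\nu\Bigr|^2
&\le2\sum_{|k|<K}\Bigl(1-\frac{|k|}K\Bigr)\Bigl|\int z^{b+k}g_J\,d\nu\Bigr|^2\\
&\le2\iint F_K(z\bar\zeta)\,|g_J(z)|\,|g_J(\zeta)|\,d\nu(z)\,d\nu(\zeta).
\end{align*}
Sum over $J$, using $\sum_J|g_J(z)||g_J(\zeta)|\le1$ and $\iint F_K(z\bar\zeta)\,d\nu\,d\nu\le e_l^2$. This gives $\int s_{j,l}\,d\nu\le\sqrt2\,c_je_l$. Therefore
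\[
\sum_j\int G_j\,d\nu\le\sqrt2\sum_{l\le j}\vartheta^{\,j-l}\bigl(2^{j\gamma/2}c_j\bigr)\bigl(2^{-l\gamma/2}e_l\bigr),
\]
which is finite by Young's inequality for convolutions.
\end{proof}

\begin{lemma}\label{l.iterate}
If $\sum|\alpha_n|^2<\infty$, $z\in\partial\D$, and $\sum_jG_j(z)<\infty$, then the sequence $\diag(z^{-n},1)\,T_n(z)$ converges.
\end{lemma}

\begin{proof}
A direct computation gives
\begin{gather*}
\diag(z^{-n},1)\,T_n(z)=\Bigl(\prod_{k<n}\rho_k^{-1}\Bigr)(1+B_{n-1})\cdots(1+B_0),\\
B_k=-\begin{pmatrix}0&\overline{\alpha_kz^{k+1}}\\ \alpha_kz^{k+1}&0\end{pmatrix}.
\end{gather*}
The scalar factor converges. For an interval $J=[a,b)$, let
\[
Y_J=(1+B_{b-1})\cdots(1+B_a)-1,
\]
and note that $\|\sum_{k\in J}B_k\|=|S_J(z)|$. If $J'$ and $J''$ are the left and right halves of $J$, then $Y_J=Y_{J'}+Y_{J''}+Y_{J''}Y_{J'}$. Iterating this identity, we find for $J\in\cJ_{j,l}$ that
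\[
\|Y_J\|\le|S_J(z)|+\frac12\sum_{i<l}\ \sum_{\substack{K\in\cJ_{j,i}\\K\subset J}}\|Y_K\|^2 .
\]

Fix $j$ so large that $G=G_j(z)$ satisfies $2G\le1-\vartheta^2$, and put $y_l^2=\sum_{J\in\cJ_{j,l}}\|Y_J\|^2$. The last inequality implies
\[
y_l\le G\vartheta^{\,j-l}+\frac12\sum_{i<l}y_i^2 .
\]
We claim that $y_l\le2G\vartheta^{\,j-l}$ for $0\le l\le j$. Indeed, if this holds for all $i<l$, then the second term is at most $2G^2\vartheta^{2(j-l)}/(1-\vartheta^2)\le G\vartheta^{\,j-l}$.

For $2^j<n\le2^{j+1}$, the interval $[2^j,n)$ is a disjoint union of intervals, at most one from each $\cJ_{j,l}$. Hence
\[
\|Y_{[2^j,n)}\|\le\prod_{l=0}^j(1+y_l)-1\lesssim G_j(z).
\]
So the product of the complete blocks $1+Y_{[2^j,2^{j+1})}$ converges absolutely, and the last, incomplete block tends to the identity.
\end{proof}

\section{Estimates for Toeplitz Determinants}\label{sec.4}

In this section and the next, $\gamma\in(0,1)$. We prove two lower bounds and one upper bound for $\Delta_N$.

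\begin{lemma}\label{l.lower}
For every measure $\lambda$ and every $N\ge4$,
\begin{equation}\label{e.lower}
\Delta_N(\lambda)\ge\frac14\sum_{I\in\cD,\ |I|=1/N}\log\Bigl(1+\frac N2\lambda(I)\Bigr).
\end{equation}
Consequently, $Q(\sigma)<\infty$ implies $\Sigma_1(\sigma,z)<\infty$ for $\sigma$-almost every $z$.
\end{lemma}

\begin{proof}
Split the arcs into four classes by taking every fourth one. By monotonicity, it suffices to prove \eqref{e.lower} without the factor $\frac14$ when $\lambda$ is supported by one class. Such a $\lambda$ is an average of measures $\sum_I\lambda(I)\delta_{z_I}$ with $z_I\in I$. By concavity, we may assume that it has this form.

The points $z_I$ are at mutual distance at least $3/N$. For $\delta$-separated points, the inequality of Montgomery and Vaughan \cite{MV} gives
\[
\sum_{n<N}\Bigl|\sum_Ic_Iz_I^n\Bigr|^2\ge(N-\delta^{-1})\sum_I|c_I|^2 .
\]
So the Gram matrix $\Gamma$ of the vectors $(z_I^n)_{0\le n<N}$ obeys $\Gamma\ge N/2$. With $\Lambda=\diag(\lambda(I))$ we get
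\[
\det(1+M_N(\lambda))=\det(1+\Lambda^{1/2}\Gamma\Lambda^{1/2})\ge\det\bigl(1+\tfrac N2\Lambda\bigr),
\]
which proves \eqref{e.lower}.

If $Q(\sigma)<\infty$, we apply \eqref{e.lower} to $\lambda=N^{-\gamma}\sigma$ and obtain
\[
\int\sum_ja_j\log\Bigl(1+\frac1{a_j}\Bigr)d\sigma=\sum_{I\in\cD}|I|^{1-\gamma}\log\Bigl(1+\frac{\sigma(I)}{|I|^{1-\gamma}}\Bigr)<\infty .
\]
The function $a\log(1+1/a)$ is positive and increasing. So $a_j(z)\to0$ wherever the integrand is finite, and $\Sigma_1(\sigma,z)<\infty$ at these points.
\end{proof}

\begin{lemma}\label{l.upper}
Let $\lambda$ be supported by an arc $I$, and let $\kappa\ge1$ satisfy $N|I|\le\kappa$ and $N\lambda(I)\le e^{2\kappa}$. Then $\Delta_N(\lambda)\le C\kappa^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write the points of $I$ as $z=z_0e^{2\pi it}$ with $|t|\le|I|/2$, and let $k=\lceil24\kappa\rceil$. For $0\le n<N$, the function $z^n$ differs on $I$ from its Taylor polynomial in $t$ of degree $k-1$ by at most
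\[
(\pi\kappa)^k/k!\le(e\pi\kappa/k)^k\le e^{-\kappa}.
\]
The natural map $\cP_N\to L^2(\lambda)$ has Hilbert--Schmidt norm at most $e^\kappa$. By the preceding estimate it equals $V_1+V_2$, where $V_1$ has rank at most $k$ and $\|V_2\|_{\mathrm{HS}}\le1$. Thus $\|V_1\|\le2e^\kappa$ and $M_N(\lambda)\le2V_1^*V_1+2V_2^*V_2$. Now \eqref{e.L} gives $\Delta_N(\lambda)\le k\log(1+8e^{2\kappa})+2$.
\end{proof}

\begin{lemma}\label{l.frostman}
Let $h$ be as in \eqref{e.gauge}, and let $\sigma$ be a singular probability measure with $\sigma(I)\lesssim h(|I|)$ for all arcs $I$. Then, for large $N$,
\[
N^{\gamma-1}\Delta_N(N^{-\gamma}\sigma)\gtrsim\frac{(\log g(1/N))^{1+\gamma}}{g(1/N)} .
\]
\end{lemma}

\begin{proof}
Multiplying $g$ by a constant, we may assume that $\log g\ge12$. Denote the left-hand side by $\varepsilon$, and put $\kappa=\log g(1/N)$.

Consider $\mu=m+N^{-\gamma}\sigma$, its orthonormal polynomial $\varphi_N$, and the smooth function $v=-\log|\varphi_N|^2$. Here $w=1$, so $\Theta_N(\mu)=\varepsilon N^{1-\gamma}$. Since $\varphi_N^*$ has no zeros in $\overline\D$, \eqref{e.tau} gives $\int v\,dm=\tau_N$. The Bernstein--Szeg\H{o} measure $e^vdm$ has Verblunsky coefficients $\alpha_0,\dots,\alpha_{N-1},0,0,\dots$. Hence \eqref{e.Theta} and \eqref{e.strong} yield
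\[
\varepsilon N^{1-\gamma}=[v]^2+N\tau_N .
\]
From $\int e^{-v}d\mu=1$ we also get
\[
\tau_N=\int(e^{-v}-1+v)\,dm+N^{-\gamma}\int e^{-v}d\sigma .
\]
Let $V=\max(v-1,0)$, so that $V\le e^{-v}-1+v$ and $[V]\le[v]$. The two identities show that $\int e^{-v}d\sigma\le\varepsilon$ and that
\begin{equation}\label{e.V}
\int V\,dm\le\varepsilon N^{-\gamma},\qquad[V]^2\le\varepsilon N^{1-\gamma},\qquad\int V\,d\sigma\ge\log\frac1\varepsilon-1 .
\end{equation}
The last bound uses Jensen's inequality.

We now bound $\int V\,d\sigma$ from above. The hypothesis on $\sigma$ and the decay of the Fej\'er kernel give, for all integers $K\ge1$,
\[
F_K*\sigma\lesssim K^\gamma g(1/K),\qquad
\sum_{|k|\le K}|\hat\sigma(k)|^2\le2\int F_{2K}*\sigma\,d\sigma\lesssim K^\gamma g(1/K).
\]
Let $L=\lceil N/\kappa\rceil$. For large $N$ we have $L\sim N/\kappa$, and $g(1/L)\le e^\kappa$ because $L\le N$. By \eqref{e.gauge}, $g(2^{-i}r)\lesssim2^{i(1-\gamma)/2}g(r)$, and so
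\[
\sum_k\frac{|\hat\sigma(k)|^2}{\max(L,|k|)}\lesssim\sum_{i\ge0}(2^iL)^{\gamma-1}g(2^{-i}/L)\lesssim L^{\gamma-1}e^\kappa .
\]
Since $V$ is Lipschitz, its Fourier series converges absolutely. By the Cauchy--Schwarz inequality and \eqref{e.V},
\begin{align*}
\int V\,d\sigma&=\int V\,(F_L*\sigma)\,dm+\sum_k\min\Bigl(1,\frac{|k|}L\Bigr)\hat V(k)\overline{\hat\sigma(k)}\\
&\lesssim\varepsilon N^{-\gamma}L^\gamma e^\kappa+\bigl(\varepsilon N^{1-\gamma}L^{\gamma-1}e^\kappa\bigr)^{1/2}
\lesssim\kappa\,(x+\sqrt x),
\end{align*}
where $x=\varepsilon e^\kappa/\kappa^{1+\gamma}$. If $x\le1$, then \eqref{e.V} gives $\int V\,d\sigma\ge\kappa-2\log\kappa-1\ge\kappa/2$. In every case, then, $x\gtrsim1$, which is the assertion.
\end{proof}

\section{The Embedding Procedure}\label{sec.5}

To realize a given $\sigma$ as a singular part, we cut it into compactly supported pieces and surround each piece by the weight $\dist(\cdot,E)^{-\gamma}$. The first lemma provides the pieces.

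\begin{lemma}\label{l.pieces}
Let $b_I\ge0$ for $I\in\cD$, and suppose that
\[
B(z)=\sum_j\frac{b_{I_j(z)}}{\sigma(I_j(z))}<\infty\quad\text{for $\sigma$-almost every }z .
\]
Then $\sigma$ is supported by a countable union of compact sets $E$, each with the following property. There are a constant $C$ and probability measures $p_I$ on $I$, for $I\in\cD(E)$, such that
\begin{equation}\label{e.transport}
\sum_{I\in\cD(E)}b_I\,p_I\le C\sigma .
\end{equation}
In particular, $\sum_{I\in\cD(E)}b_I<\infty$.
\end{lemma}

\begin{proof}
Let $X_n$ be the set of $z$ such that $B(z)\le n$ and $\sigma(I_j(z))>0$ for all $j$. For $\sigma$-almost every $z\in X_n$, the ratios $\sigma(X_n\cap I_j(z))/\sigma(I_j(z))$ are all positive, and they tend to $1$ by the martingale convergence theorem. Let $X_{n,k}$ be the set of $z\in X_n$ at which all these ratios are at least $1/k$. The sets $X_{n,k}$ together support $\sigma$. By inner regularity, so do countably many compact subsets of them.

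If $E\subset X_{n,k}$ and $I\in\cD(E)$, let $p_I$ be the normalized restriction of $\sigma$ to $X_n\cap I$. The left-hand side of \eqref{e.transport} is then at most $k\chi_{X_n}B\,\sigma\le nk\,\sigma$.
\end{proof}

\begin{prop}\label{p.embed}
Suppose that $Q(\sigma)<\infty$ and that a nonempty compact set $E$ satisfies \eqref{e.transport} with $b_I=|I|^{1-\gamma}$. Put $d=\dist(\cdot,E)$ and
\[
f=d^{-\gamma},\qquad f_N=\max(d,1/N)^{-\gamma},\qquad\lambda_N=\sigma|_E+(f-f_N)\,m .
\]
Then $m(E)=0$, $f\in L^1(m)$, and
\begin{equation}\label{e.embed}
\sum_NN^{\gamma-1}\Bigl([\log f_N]^2+\cL\bigl(M_N(f_N),M_N(\lambda_N)\bigr)\Bigr)<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $n_N$ be the number of arcs of length $1/N$ in $\cD(E)$. By assumption, $\sum_NN^{\gamma-1}n_N<\infty$, so $m(E)=0$. Let $3I$ be the closed arc concentric with $I$ and three times as long, or the whole circle if $|I|>1/3$. If $2^{-i-1}<d(z)\le2^{-i}$, then $z\in3I$ for some $I\in\cD(E)$ of length $2^{-i}$. Hence, off $E$,
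\begin{equation}\label{e.rest}
f-f_N\le2\sum_{I\in\cD(E),\ |I|\le1/N}|I|^{-\gamma}\chi_{3I}.
\end{equation}
Taking $N=1$ shows that $f\in L^1(m)$.

\emph{Step 1: the seminorms.} The function $d_N=\max(d,1/N)$ is $1$-Lipschitz. So if $d_N(z)\le d_N(\zeta)$, then
\[
|\log f_N(z)-\log f_N(\zeta)|\le\log\Bigl(1+\frac{\dist(z,\zeta)}{d_N(z)}\Bigr).
\]
By symmetry, it suffices to integrate over such pairs in \eqref{e.douglas}. Integrating in $\zeta$ first, we obtain $[\log f_N]^2\lesssim\int d_N^{-1}dm$. Since $\sum_NN^{\gamma-1}d_N^{-1}\lesssim f$, the first terms in \eqref{e.embed} are summable.

\emph{Step 2: removing the weight.} By the Fej\'er--Riesz theorem, there is $q\in\cP_N$ with
\[
|q|^2=F_N*\chi_{\{d\le2/N\}}\quad\text{on }\partial\D .
\]
The bounds on $F_N$ show that $|q|\gtrsim1$ on the set $\{d\le1/N\}$, which supports $\lambda_N$. They also show that
\[
|q|^2\lesssim\min\bigl(1,(Nd)^{-1}\bigr)\le N^{-\gamma}f_N .
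\]
Thus $P\mapsto qP$ maps $\cP_N$ injectively into $\cP_{2N}$, and
\[
\frac{\int|P|^2d\lambda_N}{\int|P|^2f_N\,dm}\lesssim N^{-\gamma}\,\frac{\int|qP|^2d\lambda_N}{\int|qP|^2dm}.
\]
The min-max principle and \eqref{e.L} now give
\begin{equation}\label{e.step2}
\cL\bigl(M_N(f_N),M_N(\lambda_N)\bigr)\lesssim\Delta_{2N}(N^{-\gamma}\lambda_N).
\end{equation}

\emph{Step 3: comparing $\lambda_N$ with $\sigma$.} For a polynomial $R$ and $z,\zeta\in3I$,
\[
|R(z)|^2\lesssim|R(\zeta)|^2+|I|\int_{3I}|R'|^2dm .
\]
Integrate over $z\in3I$ with respect to $m$, and over $\zeta$ with respect to $p_I$. Then \eqref{e.rest} and \eqref{e.transport} yield
\[
\int|R|^2d\lambda_N\lesssim\int|R|^2d\sigma+\sum_{I\in\cD(E),\ |I|\le1/N}|I|^{2-\gamma}\int_{3I}|R'|^2dm .
\]
The last sum is a nonnegative quadratic form on $\cP_{2N}$. Its trace is at most a constant times
\[
N^3\sum_{I\in\cD(E),\ |I|\le1/N}|I|^{3-\gamma}\le N^3\sum_{i\ge0}2^in_N\,(2^iN)^{\gamma-3}\lesssim N^\gamma n_N .
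\]
By \eqref{e.L},
\[
\Delta_{2N}(N^{-\gamma}\lambda_N)\lesssim\Delta_{2N}\bigl((2N)^{-\gamma}\sigma\bigr)+n_N .
\]
The right-hand side is summable against $N^{\gamma-1}$. Together with \eqref{e.step2}, this proves \eqref{e.embed}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec.6}

\begin{proof}[Proof of Theorem~\ref{t.cap}]
(a) The set where $\sum_jG_j=\infty$ is Borel. By Lemma~\ref{l.block}, it is null for every measure of finite energy. Outside this set, Lemma~\ref{l.iterate} gives convergence.

(b) Take $u$ from (P2), and define
\[
H(z)=1+\hat u(0)+2\sum_{k\ge1}\hat u(k)z^k .
\]
Then $H$ belongs to the Hardy space $H^2$, $\mathrm{Re}\,H\ge1$ in $\D$, and $\mathrm{Re}\,H=1+u$ almost everywhere on $\partial\D$. Thus $1/H$ is a bounded outer function. Let $d\mu=w\,dm$ with $w=|H|^{-2}$; normalizing $\mu$ does not affect the conclusion. We have $\int\log w\,dm=-2\log H(0)$.

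Let $H_n$ be the Taylor polynomial of $H$ of degree $n$. The function $(H-H_n)/H$ lies in $H^2$ and vanishes at $0$. Testing the extremal property of $\|\Phi_n\|_\mu$ with $H_n/H(0)$, we get
\[
H(0)^2\|\Phi_n\|_\mu^2\le\int\Bigl|1-\frac{H-H_n}{H}\Bigr|^2dm\le1+\int|H-H_n|^2dm .
\]
By \eqref{e.tau}, $\tau_n\le4\sum_{k>n}|\hat u(k)|^2$. Multiplying by $(n+1)^{\gamma-1}$ and summing over $n$ proves \eqref{e.decay}.

Now let $z\in E$. We have $w\le(1+u)^{-2}$ almost everywhere, and $u(\zeta)\to\infty$ as $\zeta\to z$ by lower semicontinuity. Hence $(F_n*w)(z)\to0$. Expanding $R(\zeta)=\sum_{k<n}(\bar z\zeta)^k$ in the orthonormal polynomials gives
\[
n^2=|R(z)|^2\le\|R\|_\mu^2\sum_{k<n}|\varphi_k(z)|^2=n\,(F_n*w)(z)\sum_{k<n}|\varphi_k(z)|^2 .
\]
So $\frac1n\sum_{k<n}|\varphi_k(z)|^2\to\infty$, and the $T_n(z)$ are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sing}]
(a) Let $w_N=\min(w,N^\gamma)$. Then $\mu\ge w_Nm+\mus$ and $M_N(w_N)\le N^\gamma$. By monotonicity, and by \eqref{e.Theta} applied to $w_N$,
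\begin{align*}
\log\det M_N(\mu)&\ge\log\det M_N(w_N)+\cL\bigl(M_N(w_N),M_N(\mus)\bigr)\\
&\ge N\int\log w_N\,dm+\Delta_N(N^{-\gamma}\mus).
\end{align*}
In other words,
\[
\Delta_N(N^{-\gamma}\mus)\le\Theta_N(\mu)+N\int\log^+(N^{-\gamma}w)\,dm .
\]
For $t\ge0$ we have $\sum_NN^\gamma\log^+(N^{-\gamma}t)\lesssim t$. Since $w$ is integrable, \eqref{e.equiv} gives $Q(\mus)<\infty$.

(b) We may assume that $\sigma\ne0$. By Lemma~\ref{l.lower}, Lemma~\ref{l.pieces} applies with $b_I=|I|^{1-\gamma}$. Let $E_1,E_2,\dots$ be the resulting nonempty compact sets, with repetitions if there are only finitely many. Let $f^{(k)}$, $f^{(k)}_N$ and $\lambda^{(k)}_N$ be the objects that Proposition~\ref{p.embed} attaches to $E_k$. For $t>0$, put
\[
Z_{k,N}(t)=\bigl[\log(2^{-k}+tf_N^{(k)})\bigr]^2+\cL\bigl(M_N(1+tf_N^{(k)}),\,tM_N(\lambda_N^{(k)})\bigr).
\]
For fixed $k$ and $N$, this tends to $0$ as $t\to0$. By \eqref{e.logsum} and the monotonicity of $\cL$, it is bounded, uniformly in $t$, by the expression in parentheses in \eqref{e.embed} for $E_k$. By dominated convergence, we can choose $t_k>0$ so that
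\[
\sum_NN^{\gamma-1}Z_{k,N}(t_k)\le2^{-k},\qquad t_k\Bigl(1+\int f^{(k)}dm\Bigr)\le2^{-k}.
\]
Define the finite measure
\[
\mu=w\,m+\sum_kt_k\,\sigma|_{E_k},\qquad w=1+\sum_kt_kf^{(k)} .
\]
Since $m(E_k)=0$, its singular part is $\sum_kt_k\sigma|_{E_k}$, which is equivalent to $\sigma$.

The functions
\[
W_N=1+\sum_kt_kf_N^{(k)}=\sum_k\bigl(2^{-k}+t_kf_N^{(k)}\bigr)
\]
are Lipschitz and obey $1\le W_N\le w$. Also $\mu=W_Nm+\sum_kt_k\lambda_N^{(k)}$. Hence, by \eqref{e.L},
\[
\Theta_N(\mu)\le\Theta_N(W_N)+\sum_k\cL\bigl(M_N(W_N),t_kM_N(\lambda_N^{(k)})\bigr).
\]
We bound the first term using \eqref{e.strong} and \eqref{e.logsum}, and the others using $W_N\ge1+t_kf_N^{(k)}$. The result is $\Theta_N(\mu)\le\sum_kZ_{k,N}(t_k)$. By \eqref{e.equiv}, the normalization of $\mu$ obeys \eqref{e.decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.geom}]
(a) The first two assertions follow from Theorem~\ref{t.sing}(a), Lemma~\ref{l.lower}, and Lemma~\ref{l.pieces} with $b_I=|I|^{1-\gamma}$. Now let $E$ obey \eqref{e.BC}. Each arc centered in $E$ with radius in $(2^{-j},2^{1-j}]$ contains a member of $\cD(E)$ of length $2^{-j}$. So for disjoint arcs centered in $E$ with small radii $r_i$, the sum $\sum r_i^{1-\gamma}$ is bounded by a constant times a tail of the series \eqref{e.BC}. Thus $E$ has zero $(1-\gamma)$-dimensional packing measure.

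(b) Put $\kappa_I=\log(e+\sigma(I)|I|^{\gamma-1})$. The hypothesis allows us to apply Lemma~\ref{l.pieces} with $b_I=|I|^{1-\gamma}\kappa_I^{1+\gamma}$. We claim that $Q(\sigma|_E)<\infty$ for each of the resulting sets $E$.

For $N>\kappa_{\partial\D}$, let $\mathcal S_N$ be the family of maximal arcs $I\in\cD(E)$ with $N|I|\le\kappa_I$. These arcs cover $E$, because $\kappa_I\ge1$. The parent $I'$ of an arc $I\in\mathcal S_N$ satisfies
\[
2N|I|>\kappa_{I'},\qquad\kappa_I\le\kappa_{I'}+\log2\le2\kappa_{I'} .
\]
Therefore $\kappa_I/4<N|I|\le\kappa_I$, and a given arc belongs to $\mathcal S_N$ for at most two values of $N$. Moreover,
\[
N^{1-\gamma}\sigma(I)\le(N|I|)^{1-\gamma}e^{\kappa_I}\le e^{2\kappa_I}.
\]
By subadditivity and Lemma~\ref{l.upper},
\[
N^{\gamma-1}\Delta_N(N^{-\gamma}\sigma|_E)\lesssim\sum_{I\in\mathcal S_N}N^{\gamma-1}\kappa_I^2\lesssim\sum_{I\in\mathcal S_N}b_I .
\]
Summing over $N$ proves the claim.

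Enumerate the sets as $E_k$. By dominated convergence, there are $t_k\in(0,2^{-k}]$ with $Q(t_k\sigma|_{E_k})\le2^{-k}$. The measure $\sum_kt_k\sigma|_{E_k}$ is equivalent to $\sigma$ and has finite $Q$, so Theorem~\ref{t.sing}(b) applies.

(c) By \eqref{e.gauge}, condition \eqref{e.test} is equivalent to
\begin{equation}\label{e.testsum}
\sum_N\frac{(\log g(1/N))^{1+\gamma}}{g(1/N)}=\infty .
\end{equation}

Assume \eqref{e.testsum}, and let $\mu$ obey \eqref{e.decay}. Following Rogers and Taylor \cite{RT}, consider the sets
\[
X_K=\{z:\mus(I_j(z))\le Kh(2^{-j})\text{ for all }j\},\qquad K=1,2,\dots .
\]
The complement of $X_K$ is covered by the maximal dyadic arcs with $\mus(I)>Kh(|I|)$, and these satisfy $\sum h(|I|)\le1/K$. So the complement of $\bigcup_KX_K$ is $\cH^h$-null, and it remains to show that $\mus(X_K)=0$ for every $K$. Suppose not, and let $\sigma$ be the normalized restriction of $\mus$ to $X_K$. Then $\sigma(I)\lesssim h(|I|)$ for dyadic arcs, and hence for all arcs. Lemma~\ref{l.frostman} and \eqref{e.testsum} give $Q(\sigma)=\infty$. This contradicts Theorem~\ref{t.sing}(a).

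Now assume that the series in \eqref{e.testsum} converges. Put
\[
k_j=\bigl\lfloor\log_2\bigl(h(1)/h(2^{-j})\bigr)\bigr\rfloor .
\]
Since $h$ is nondecreasing and $g$ is nonincreasing, we have $k_j-k_{j-1}\in\{0,1\}$ and $k_j\le(1-\gamma)j$. Let $\sigma$ be the distribution of $\exp(2\pi i\sum_{j\ge1}\omega_j2^{-j})$. Here $\omega_j=0$ if $k_j=k_{j-1}$, and the remaining $\omega_j$ are independent and uniform on $\{0,1\}$. Each dyadic arc of length $2^{-j}$ then has measure $0$ or $2^{-k_j}\sim h(2^{-j})$.

It follows that $\sigma$ vanishes on $\cH^h$-null sets, and that $a_j(z)\sim1/g(2^{-j})$ for $\sigma$-almost every $z$. Hence $\Sigma_{1+\gamma}(\sigma,z)<\infty$ almost everywhere. By part (b), $\sigma$ is equivalent to the singular part of a measure obeying \eqref{e.decay}. This singular part is not supported by any $\cH^h$-null set.
\end{proof}

\begin{remark}\label{r.sharp}
Carry out the last construction with $g(r)=\log\frac1r\,(\log\log\frac1r)^{2+\gamma}$ for small $r$. The resulting $\sigma$ has $\Sigma_p(\sigma,z)<\infty$ almost everywhere for every $p<1+\gamma$, and it vanishes on $\cH^h$-null sets. Since \eqref{e.test} holds for this $g$, the measure $\sigma$ is not equivalent to the singular part of any measure obeying \eqref{e.decay}.
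\end{remark}

\end{document}
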